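\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lq}{\mathcal{Q}}
\newcommand{\HS}{\mathbb{HS}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}
\let\leq=\leqslant
\let\geq=\geqslant
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\title[Quasivarieties of nilpotent groups]{$\mathcal{Q}$-universality and independent bases in quasivarieties of nilpotent groups}
\author{Claude}
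\date{Autonomous unpublished manuscript}
\keywords{Quasivariety, $\mathcal{Q}$-universality, Birkhoff--Mal'cev problem, nilpotent group, quasi-identity, independent basis}

\begin{abstract}
We prove that a locally finite quasivariety of nilpotent groups either has finitely many subquasivarieties or is $\mathcal{Q}$-universal. This applies to the quasivariety generated by any finite nilpotent group. The two cases are told apart by a lifting property for endomorphisms of quasicritical groups. The dihedral and the quaternion group of order $8$ each generate a $\mathcal{Q}$-universal quasivariety, and every variety containing a nonabelian nilpotent group is $\mathcal{Q}$-universal. Furthermore, a finite nilpotent group has an independent basis of quasi-identities if and only if it is abelian. The corresponding questions for arbitrary finite groups are not settled here.
\end{abstract}

\maketitle

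\section{Introduction}

Two measures of the complexity of a quasivariety are considered in this paper: the structure of its lattice of subquasivarieties, and the existence of an irredundant axiomatization. Neither presents any difficulty for the quasivariety generated by a finite abelian group. We determine what becomes of them for finite nilpotent groups.

Describing the lattices $\Lq(\K)$ of subquasivarieties of quasivarieties $\K$ is known as the Birkhoff--Mal'cev problem, see \cite{AADK,Gor98}. A quasivariety $\K$ is \emph{$\mathcal{Q}$-universal} when $\Lq(\M)$ is a homomorphic image of a sublattice of $\Lq(\K)$ for all quasivarieties $\M$ in finite languages. Then $\Lq(\K)$ has continuum many elements and satisfies no nontrivial lattice identity. The notion and the first example, a quasivariety of semigroups, are due to Sapir \cite{Sap85}. Adams and Dziobiak \cite{AD94} gave a sufficient condition that covers modular lattices, MV-algebras, and commutative rings with unit. Later examples include pointed abelian groups \cite{Nur14} and rational product algebras \cite{GHMS}, see also \cite{KNS,Sch15}.

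Quasivarieties of groups have been studied since the 1960s. Vinogradov \cite{Vin65} described the abelian ones, and Budkin and Gorbunov \cite{BG75} showed that the lattice of all of them is not modular. Fedorov \cite{Fed80} found continuum many subquasivarieties in minimal nonabelian nilpotent varieties. Lattices of quasivarieties of nilpotent groups and their cardinalities were investigated further by Budkin \cite{Bud94} and Shakhova \cite{Sha99}. To the best of our knowledge, it remained open whether any quasivariety of groups is $\mathcal{Q}$-universal. The same goes for the question whether a finite nilpotent group, of unrestricted class, can generate a quasivariety with a countably infinite lattice of subquasivarieties.

As for axiomatizations, Ol'shanskii \cite{Ols74} proved that a finite group has a finite basis of quasi-identities exactly when its Sylow subgroups are abelian. For the other finite groups one can still ask for an \emph{independent} basis, that is, one in which no axiom follows from the rest. Budkin constructed families of finite nilpotent groups without such a basis, first of class two and exponent $p^k$ with $k\geq 2$ \cite{Bud20}, and then of odd prime exponent \cite{Bud23}; for torsion-free groups see \cite{Bud21}. These examples leave the problem of determining which finite nilpotent groups have an independent basis.

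We answer all three questions. A locally finite quasivariety of nilpotent groups either has finitely many subquasivarieties or is $\mathcal{Q}$-universal. The second case occurs for both nonabelian groups of order $8$, and it occurs inside every variety that contains a nonabelian nilpotent group. Moreover, no finite nonabelian nilpotent group has an independent basis of quasi-identities.

The proofs rest on one construction. Many copies of a quasicritical $p$-group $G$ are glued together along random homomorphisms $(G/G')^n\to G/G'$. A homomorphism from the resulting group into a small group detects the commutators of only a few copies, much as for the central products in \cite{Ols74}. If $G$ fails a certain lifting property, the glued groups are also rigid. The use of randomness to this end is modelled on the sparse incomparability arguments of graph theory \cite{NR89}.

Sections \ref{Sec:quasi}, \ref{Sec:critical}, and \ref{Sec:random} contain the tools: a criterion for $\mathcal{Q}$-universality, the lifting property, and the probabilistic estimates. In Section \ref{Sec:lattices} we prove the dichotomy (Theorem \ref{Thm:dichotomy}) and apply it to small groups and to varieties (Corollaries \ref{Cor:small} and \ref{Cor:varieties}). Independent bases are the subject of Section \ref{Sec:bases} (Theorem \ref{Thm:bases}).

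\section{Quasivarieties and $\mathcal{Q}$-universality}\label{Sec:quasi}

A \emph{quasi-identity} of groups is a universally quantified implication
\[
u_1=1\ \&\ \cdots\ \&\ u_m=1\ \Longrightarrow\ u=1,
\]
and a \emph{quasivariety} is the class of all groups satisfying a given set of quasi-identities. Our general reference is \cite{Gor98}. We write $\QQ(\mathsf{C})$ for the quasivariety generated by a class $\mathsf{C}$. A homomorphism \emph{kills} an element or a subgroup if it sends it to the identity.

A finite group $P$ lies in $\QQ(\mathsf{C})$ if and only if the homomorphisms from $P$ into members of $\mathsf{C}$ separate its elements. This follows by considering the quasi-identities whose premise is the multiplication table of $P$. For a normal subgroup $N$ of $P$ and a quasivariety $\M$, let $\cl_\M(N)$ be the least normal subgroup of $P$ that contains $N$ and has its quotient in $\M$. If $\M=\QQ(\mathsf{C})$, this is the intersection of the kernels of the homomorphisms from $P$ into members of $\mathsf{C}$ that kill $N$. In particular,
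\begin{equation}\label{Eq:join}
\cl_{\M_1\vee\M_2}(N)=\cl_{\M_1}(N)\cap\cl_{\M_2}(N).
\end{equation}

Let $[n]=\{1,\dots,n\}$. Let $\mathcal{S}_n$ be the lattice of those families of subsets of $[n]$ that contain $\emptyset$ and are closed under unions. Define $\mathcal{S}_\omega$ in the same way, using all finite sets of positive integers. We use the known fact that the free lattice $\mathrm{FL}(\omega)$ on countably many generators embeds into $\mathcal{S}_\omega$ \cite{AD94,Dz86}. For a lattice $L$, the class of homomorphic images of sublattices of $L$ is denoted by $\HS(L)$. The next statement is essentially contained in \cite{AD94}, see also \cite{Sch15}.

\begin{Lemma}\label{Lem:AD}
Let $\Omega$ be an infinite set of positive integers. Then $\Lq(\M)\in\HS(\prod_{n\in\Omega}\mathcal{S}_n)$ for every quasivariety $\M$ in a finite language.
\end{Lemma}

\begin{proof}
For every infinite $\Omega'\subseteq\Omega$, restricting a family to the subsets of $[n]$ gives an embedding of $\mathcal{S}_\omega$ into $\prod_{n\in\Omega'}\mathcal{S}_n$. Splitting $\Omega$ into infinitely many infinite parts, we embed $\mathrm{FL}(\omega)^\omega$ into $\prod_{n\in\Omega}\mathcal{S}_n$.

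Let $C$ be the sublattice of $\Lq(\M)$ generated by the subquasivarieties that are finitely based relative to $\M$. It is countable, so $C^\omega$ is a homomorphic image of $\mathrm{FL}(\omega)^\omega$. The decreasing sequences form a sublattice of $C^\omega$, and taking intersections maps this sublattice onto $\Lq(\M)$. This map preserves meets. It preserves joins because $\Lq(\M)$ is dually algebraic.
\end{proof}

The following criterion is a variant of those in \cite{AD94,KNS,Sch15}. The map $h$ in its proof records which members of a test family belong to a quasivariety, as in \cite{AD94} and \cite[Sec.~5]{GHMS}.

\begin{Proposition}\label{Prop:criterion}
Let $\K$ be a quasivariety of groups and $\Omega$ an infinite set of positive integers. For $n\in\Omega$, let $P_n$ be a finite group with pairwise distinct normal subgroups $N_{n,X}$, where $X\subseteq[n]$. Suppose that
\begin{enumerate}[\normalfont(i)]
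\item all the groups $P_{n,X}=P_n/N_{n,X}$ belong to $\K$;
\item $N_{n,X\cup Y}=N_{n,X}\cap N_{n,Y}$ for all $X,Y\subseteq [n]$;
\item if a homomorphism $f\colon P_n\to P_{m,Y}$ does not kill $N_{n,\emptyset}$, then $m=n$ and $\ker f\cap N_{n,\emptyset}=N_{n,Y}$.
\end{enumerate}
Then $\K$ is $\mathcal{Q}$-universal.
\end{Proposition}

\begin{proof}
Note that $N_{n,X}\leq N_{n,Y}$ if and only if $Y\subseteq X$. Let $L$ be the set of all $\M\in\Lq(\K)$ such that every $\cl_\M(N_{n,X})$ has the form $N_{n,Y}$. By \eqref{Eq:join} and (ii), $L$ is closed under joins. It is closed under meets, since $\cl_{\M_1\cap\M_2}(N)$ is reached by applying $\cl_{\M_1}$ and $\cl_{\M_2}$ alternately finitely many times. For $\M\in L$ put
\[
h_n(\M)=\{X\subseteq[n]: P_{n,X}\in\M\}.
\]
This family contains $\emptyset$ by the definition of $L$, and it is closed under unions by (ii). The map $h_n\colon L\to\mathcal{S}_n$ clearly preserves meets. If $X\in h_n(\M_1\vee\M_2)$, write $\cl_{\M_i}(N_{n,X})=N_{n,Y_i}$. Then $Y_i\in h_n(\M_i)$, and $X=Y_1\cup Y_2$ by \eqref{Eq:join}. So $h_n$ preserves joins.

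By Lemma \ref{Lem:AD}, it remains to see that $h=(h_n)_{n\in\Omega}$ maps $L$ onto $\prod_{n\in\Omega}\mathcal{S}_n$. Given families $S_n\in\mathcal{S}_n$, let $\M$ be generated by all $P_{m,Y}$ with $m\in\Omega$ and $Y\in S_m$. As $P_{n,\emptyset}\in\M$, we have $\cl_\M(N_{n,X})\leq N_{n,\emptyset}$. Condition (iii) now gives
\[
\cl_\M(N_{n,X})=\bigcap\{N_{n,Y}: Y\in S_n,\ Y\subseteq X\}=N_{n,X^*},
\]
where $X^*$ is the largest member of $S_n$ contained in $X$. Hence $\M\in L$ and $h_n(\M)=S_n$ for all $n\in\Omega$.
\end{proof}

\section{Quasicritical groups}\label{Sec:critical}

We write $G'$, $Z(G)$, $\Phi(G)$, and $\gamma_t(G)$ for the derived subgroup, the centre, the Frattini subgroup, and the terms of the lower central series of $G$. The least number of generators of $G$ is $d(G)$.

A nontrivial finite group $G$ is \emph{quasicritical} if it does not lie in the quasivariety generated by its proper subgroups. By induction on the order, every locally finite quasivariety is generated by its quasicritical members. Let $\rho(G)$ be the intersection of the kernels of those endomorphisms of $G$ that are not automorphisms. This is the least normal subgroup whose quotient lies in the quasivariety generated by the proper subgroups. Thus $G$ is quasicritical if and only if $\rho(G)\neq1$. By definition, \emph{an endomorphism that does not kill $\rho(G)$ is an automorphism}.

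Quasicritical groups are directly indecomposable. So the nilpotent ones are $p$-groups and the abelian ones are cyclic. For a finite nonabelian $p$-group $G$ we put
\[
A=G/G',\qquad V=G/Z(G)\Phi(G),\qquad R=\End(A),
\]
and let $q\colon A\to V$ be the natural map. Both $A$ and $V$ are written additively, and $V$ is an $\Fp$-space of dimension $d(G/Z(G))$. The image of $x\in G$ in $A$ is $\bar x$. The element of $R$ induced by an endomorphism $\phi$ of $G$ is $\bar\phi$.

\begin{Lemma}\label{Lem:basic}
Let $G$ be a nonabelian quasicritical $p$-group.
\begin{enumerate}[\normalfont(i)]
\item $A$ embeds into a product of proper subgroups of $G$. Hence $\rho(G)\leq G'$.
\item If $\phi$ is an endomorphism of $G$ and $q\bar\phi$ is onto, then $\phi$ is an automorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Every cyclic factor of $A$ embeds into a cyclic, hence proper, subgroup of $G$.

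(ii): We have $\phi(G)Z(G)\Phi(G)=G$, so $\phi(G)Z(G)=G$ and $\phi(G')=G'$. Thus $\phi$ is injective on $G'$, and it does not kill $\rho(G)$.
\end{proof}

\begin{Definition}
A finite nonabelian $p$-group $G$ has the \emph{lifting property} if for every $\epsilon\in R$ there is an endomorphism $\phi$ of $G$ with $q\bar\phi=q\epsilon$.
\end{Definition}

Quasicritical groups with this property are small, in the following sense.

\begin{Proposition}\label{Prop:bounded}
Let $c$ and $e$ be positive integers.
\begin{enumerate}[\normalfont(i)]
\item If a nonabelian quasicritical $p$-group $G$ of class at most $c$ has the lifting property, then $d(G/Z(G))\leq c$.
\item Up to isomorphism, there are finitely many quasicritical groups $G$ of class at most $c$ and exponent dividing $e$ such that $d(G/Z(G))\leq c$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Take $1\neq z\in\rho(G)$ and $t$ with $z\in\gamma_t(G)\smallsetminus\gamma_{t+1}(G)$. Then $2\leq t\leq c$. Write $\Gamma=\gamma_t(G)/\gamma_{t+1}(G)$ additively, and choose $a\geq0$ such that the class of $z$ lies in $p^a\Gamma\smallsetminus p^{a+1}\Gamma$. This class has the form $p^a\sum_l[x_{l1},\dots,x_{lt}]$ with $x_{li}\in G$. The map
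\[
G^t\to p^a\Gamma/p^{a+1}\Gamma,\qquad (x_1,\dots,x_t)\mapsto p^a[x_1,\dots,x_t],
\]
is a homomorphism in each argument, and it vanishes when an argument lies in $Z(G)\Phi(G)$. So it induces a multilinear map $\beta$ on $V^t$. For $\epsilon\in R$ define
\[
F(\epsilon)=\sum_l\beta(q\epsilon\bar x_{l1},\dots,q\epsilon\bar x_{lt}).
\]
Then $F(\epsilon)$ depends only on $q\epsilon$, and $F(\bar\phi)$ is the class of $\phi(z)$ for every endomorphism $\phi$ of $G$. In particular, $F(1)\neq0$.

Write $1=e_1+\dots+e_r$, where the $e_i$ are the projections of a decomposition of $A$ into cyclic groups. For $S\subseteq[r]$ let $e_S=\sum_{i\in S}e_i$. Expand $F(1)$ by multilinearity, and let $F_S$ be the sum of the terms in which exactly the $e_i$ with $i\in S$ occur. Then $F_S=0$ for $|S|>t$, and $F(e_S)=\sum_{S'\subseteq S}F_{S'}$. Choose $S$ minimal with $F_S\neq0$. We get $|S|\leq t$ and $F(e_S)\neq0$. Take $\phi$ with $q\bar\phi=qe_S$. Since $\phi(z)\neq1$, the map $\phi$ is an automorphism. So $qe_S$ is onto, and $\dim V\leq|S|\leq c$.

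(ii): We may assume that $G$ is nonabelian. Then $G=G_1Z(G)$ for a $c$-generated subgroup $G_1$, whose order is bounded in terms of $c$ and $e$. Let $D=G_1\cap Z(G)$, and write $Z(G)$ as a product of groups $\mathbb{Z}/p^{a_i}\mathbb{Z}$. Suppose that two factors have the same order and that the two coordinate maps agree on $D$. Overwriting one of these coordinates by the other defines a noninjective endomorphism $\eta$ of $Z(G)$ that fixes $D$ pointwise. Then $xy\mapsto x\eta(y)$, for $x\in G_1$ and $y\in Z(G)$, is a noninjective endomorphism of $G$. It fixes $G'=G_1'$ pointwise, which contradicts $1\neq\rho(G)\leq G'$. Hence $Z(G)$ has at most $e\cdot e^{|D|}$ cyclic factors, and $|G|$ is bounded.
\end{proof}

\section{Random homomorphisms}\label{Sec:random}

In this section $A$ is a nontrivial finite abelian $p$-group, $R=\End(A)$, and $V$ is a finite $\Fp$-space. We identify $\Hom(A^n,A)$ with $R^n$. Put $k=k_n=\lfloor n^{3/2}\rfloor$ and $I=I_n=[k]$. Call a set $Y\subseteq I$ \emph{ample} if $|I\smallsetminus Y|\leq n$.

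Choose $g_i\in R^n$, for $i\in I$, independently and uniformly at random. For $J\subseteq I$ let $g_J=(g_i)_{i\in J}\colon A^n\to A^J$. A right inverse of $g_J$ amounts to a family of homomorphisms $\sigma_j\colon A\to A^n$, for $j\in J$, such that $g_j\sigma_j=1$ and $g_i\sigma_j=0$ for $i\in J\smallsetminus\{j\}$. An element of $\Hom(A^n,V)$ has \emph{weight at most $s$} if it equals $\sum_{i\in J}\theta_ig_i$ for some $J$ with $|J|\leq s$ and some $\theta_i\in\Hom(A,V)$.

\begin{Proposition}\label{Prop:random}
For all positive integers $b,s$ and every $\delta>0$ there are positive integers $w(b)$ and $\nu(s,\delta)$, not depending on $n$, such that each of the following holds with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}[\normalfont(P1)]
\item If $|J|\leq\sqrt n$, then $g_J$ has a right inverse.
\item If $Y$ is ample, then each coset of each subgroup of index $r\leq n^{1/3}$ in $R^n$ contains $g_j$ for at least $k/(2r)$ indices $j\in Y$.
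\item Let $\omega_i\colon A\times A\to\Fp$, for $i\in I$, be biadditive maps. If $\sum_i\omega_i(g_ix,g_iy)=0$ for all $x,y$ in a subgroup of index at most $b$ in $A^n$, then at most $w(b)$ of the $\omega_i$ are nonzero.
\item Let $T\colon R^n\to\Hom(A^n,V)$ be additive. If $T(g_j)$ has weight at most $s$ for at least $\delta k$ indices $j$, then there is $\theta\in\Hom(A,V)$ such that the map $g\mapsto T(g)-\theta g$ takes at most $\nu(s,\delta)$ values.
\end{enumerate}
\end{Proposition}

\begin{proof}
Throughout, $n$ is large. A subgroup of index $p^a$ in $A^n$ or $R^n$ is reached by passing $a$ times to a maximal subgroup. So there are $e^{O(an)}$ such subgroups.

(P1): Suppose that $g_J$ has a right inverse and $i\notin J$. Then $\ker g_J$ is a direct summand of $A^n$ isomorphic to $A^{n-|J|}$. Given $g_J$, the restriction of $g_i$ to it is uniform in $R^{n-|J|}$. If some entry of this restriction equals $1$, then $g_{J\cup\{i\}}$ has a right inverse. Hence (P1) fails with probability at most $k(k+1)^{\sqrt n}(1-1/|R|)^{n-\sqrt n}$, which tends to $0$.

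(P2): There are $e^{O(n\log n)}$ cosets to consider. By the Chernoff bound, a given coset contains $g_j$ for fewer than $3k/(4r)$ indices $j\in I$ with probability at most $e^{-k/(32r)}$. Since $k/r\geq n^{7/6}-1$, the union bound tends to $0$. Passing from $I$ to $Y$ removes at most $n\leq k/(4r)$ indices.

(P3): Fix a subgroup $B$ of index at most $b$ and a family $(\omega_i)$ with exactly $l\geq1$ nonzero members. The coordinate embeddings $\iota_1,\dots,\iota_n\colon A\to A^n$ induce at most $b^{|A|}$ distinct maps $A\to A^n/B$. So, with $h=\lfloor n/5\rfloor$, we can form $2h$ disjoint pairs of coordinate embeddings whose differences map $A$ into $B$. Call these differences $\sigma_1,\dots,\sigma_h,\tau_1,\dots,\tau_h$. All the elements $g_i\sigma_\alpha$ and $g_i\tau_\beta$ are independent and uniform in $R$.

There are $x,y\in A$ such that $\omega_i(x,y)\neq0$ for at least $l/|A|^2$ indices $i$. Let $L$ consist of $u=\min\{h,\lceil l/|A|^2\rceil\}$ of these indices. For $i\in L$, the map $\epsilon\mapsto\omega_i(\epsilon x,y)$ is a nonzero homomorphism $R\to\Fp$. Therefore
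\[
M=\big(\omega_i(g_i\sigma_\alpha x,y)\big)_{\alpha\leq h,\ i\in L}
\]
is a uniformly random $h\times u$ matrix over $\Fp$. If its rank is at most $u/2$, then some $\lfloor u/2\rfloor$ columns span the others. This has probability at most $2^up^{-hu/4}$.

Now fix values of all $g_i\sigma_\alpha$ for which the rank exceeds $u/2$. For each $\beta$, the vector
\[
\Big(\sum_{i\in I}\omega_i(g_i\sigma_\alpha x,\,g_i\tau_\beta y)\Big)_{\alpha\leq h}
\]
is an additive function of $(g_i\tau_\beta)_{i\in I}\in R^I$, and the image of this function contains the columns of $M$. So the vector vanishes with probability at most $p^{-u/2}$, independently for different $\beta$. Altogether, the form in (P3) vanishes on $B$ with probability at most
\[
(2^u+1)p^{-hu/4}\leq e^{-\kappa n\min\{l,n\}},
\]
where $\kappa>0$ depends only on $A$.

There are at most $e^{C_bn}$ subgroups $B$, where $C_b$ depends only on $A$ and $b$. Let $C$ be the number of biadditive maps $A\times A\to\Fp$. There are $C^k$ families $(\omega_i)$, and at most $(Ck)^l$ of them have exactly $l$ nonzero members. Hence (P3) fails with probability at most
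\[
e^{C_bn}\Big(\sum_{w(b)<l\leq n}(Ck)^le^{-\kappa nl}+C^ke^{-\kappa n^2}\Big).
\]
This tends to $0$ if $w(b)\geq4C_b/\kappa$.

(P4): For $S\subseteq I$, let $L_S$ be the set of sums $\sum_{i\in J}\theta_ig_i$ with $J\subseteq I\smallsetminus S$, $|J|\leq s$, and $\theta_i\in\Hom(A,V)$. This time put $C=|\Hom(A,V)|$.

\begin{Claim}\label{Claim:sparse}
There is $r_0$, not depending on $n$, with the following property. If the $g_i$ with $i\notin S$ satisfy {\normalfont(P1)}, then $|W\cap L_S|\leq p^{r/2}$ for every subspace $W$ of $\Hom(A^n,V)$ of dimension $r\geq r_0$.
\end{Claim}

\begin{proof}[Proof of the claim]
If $s(r+1)>\sqrt n$, then $|L_S|\leq(Ck)^s\leq p^{r/2}$, as $n$ is large. Suppose that $s(r+1)\leq\sqrt n$. The span of $W\cap L_S$ has a basis of at most $r$ elements of $L_S$, and these involve a set $J^*$ of at most $sr$ indices. By (P1), a sum $\sum_{i\in J}\theta_ig_i$ over at most $\sqrt n$ indices outside $S$ is zero only if all $\theta_i$ are. So every element of $W\cap L_S$ is a sum of at most $s$ terms $\theta_ig_i$ with $i\in J^*$. Thus $|W\cap L_S|\leq(Csr+1)^s$, which is at most $p^{r/2}$ for large $r$.
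\end{proof}

Let $\delta'=2^{-s-1}\delta/C$, and increase $r_0$ so that $r_0\geq8/\delta'$. Fix a set $S$ with $|S|\geq\delta'k$ and an additive map $T'\colon R^n\to\Hom(A^n,V)$ whose image $W$ has dimension $r\geq r_0$. Given the $g_i$ with $i\notin S$, the elements $T'(g_j)$ with $j\in S$ are independent and uniform in $W$. By Claim \ref{Claim:sparse}, the probability that (P1) holds and
\begin{equation}\label{Eq:bad}
T'(g_j)\in L_S\quad\text{for all }j\in S
\end{equation}
is at most $p^{-r\delta'k/2}$. There are at most $2^k$ sets $S$, and $p^{O(nr)}\leq p^{r\delta'k/4}$ maps $T'$ for each $r$. The sum $\sum_{r\geq r_0}2^kp^{-r\delta'k/4}$ tends to $0$. So, with probability tending to $1$, no such pair $S,T'$ satisfies \eqref{Eq:bad}.

Assume this, and let $T$ be as in (P4). For the relevant indices $j$ write $T(g_j)=\sum_{i\in J(j)}\theta_{ji}g_i$ with $|J(j)|\leq s$, and put $\theta_{jj}=0$ if $j\notin J(j)$. At least $\delta k/C$ of these indices share one value $\theta=\theta_{jj}$. Mark every element of $I$ independently with probability $1/2$. Among the indices just selected, keep $j$ if it is marked and no other element of $J(j)$ is. Each is kept with probability at least $2^{-s-1}$, so for some marking the set $S$ of kept indices has size at least $\delta'k$. Then $S$ and $T'(g)=T(g)-\theta g$ satisfy \eqref{Eq:bad}. Hence the image of $T'$ has dimension less than $r_0$, and we may take $\nu(s,\delta)=p^{r_0}$.
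\end{proof}

\section{Lattices of quasivarieties of nilpotent groups}\label{Sec:lattices}

Since quasivarieties are closed under direct products, a locally finite quasivariety of nilpotent groups has bounded class and bounded exponent. Our main result describes when its lattice of subquasivarieties is finite and what happens otherwise.

\begin{Theorem}\label{Thm:dichotomy}
Let $\K$ be a locally finite quasivariety of nilpotent groups of class at most $c$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\K$ is not $\mathcal{Q}$-universal;
\item every nonabelian quasicritical member of $\K$ has the lifting property;
\item $d(G/Z(G))\leq c$ for every quasicritical $G\in\K$;
\item $\K$ has finitely many subquasivarieties.
\end{enumerate}
In particular, for a finite nilpotent group $F$, the lattice $\Lq(\QQ(F))$ is either finite or of the cardinality of the continuum. In the second case it satisfies no nontrivial lattice identity.
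\end{Theorem}

For an odd prime $p$, let $U_p$ be the nonabelian group of order $p^3$ and exponent $p$.

\begin{Corollary}\label{Cor:small}
The following quasivarieties are $\mathcal{Q}$-universal:
\begin{enumerate}[\normalfont(i)]
\item $\QQ(G)$, for every nonabelian group $G$ of order $p^3$ and exponent $p^2$, including the dihedral and the quaternion group of order $8$;
\item for odd $p$, every nontrivial quasivariety of groups of exponent $p$ and class at most two, other than $\QQ(\mathbb{Z}/p\mathbb{Z})$ and $\QQ(U_p)$.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{Cor:varieties}
If a variety of groups contains a nonabelian nilpotent group, then it contains a finite group that generates a $\mathcal{Q}$-universal quasivariety. Hence the variety is $\mathcal{Q}$-universal.
\end{Corollary}

Thus every finite group with a nonabelian Sylow subgroup generates a $\mathcal{Q}$-universal variety. All three statements come from the next one.

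\begin{Theorem}\label{Thm:core}
If a nonabelian quasicritical $p$-group $G$ lacks the lifting property, then $\QQ(G)$ is $\mathcal{Q}$-universal.
\end{Theorem}

We postpone its proof and deduce the consequences first.

\begin{proof}[Proof of Theorem \ref{Thm:dichotomy}]
Theorem \ref{Thm:core} gives (i)$\Rightarrow$(ii), and Proposition \ref{Prop:bounded}(i) gives (ii)$\Rightarrow$(iii). If (iii) holds, then $\K$ has finitely many quasicritical members by Proposition \ref{Prop:bounded}(ii). Every subquasivariety is generated by some of them, so (iv) holds. The implication (iv)$\Rightarrow$(i) is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:small}]
(i): The proper subgroups of $G$ are abelian, so $G$ is quasicritical. Here $A=V=\Fp^2$ and $q$ is the identity. If $G$ is quaternion, an endomorphism inducing a map of rank one on $A$ would have a cyclic image of order $4$, and $G$ has no such quotient. Otherwise $G$ has a characteristic subgroup of index $p$. It is the cyclic subgroup of order $4$ if $G$ is dihedral, and $\{x:x^p=1\}$ if $p$ is odd. By Lemma \ref{Lem:basic}(ii), an automorphism of $A$ that moves the corresponding line is not induced by an endomorphism of $G$. So Theorem \ref{Thm:core} applies in all cases.

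(ii): A nonabelian finite group $G$ of exponent $p$ and class two with $d(G/Z(G))\leq2$ is the direct product of $U_p$ and an elementary abelian group. By Theorem \ref{Thm:dichotomy}, a quasivariety of this kind that is not $\mathcal{Q}$-universal therefore has no quasicritical members besides $\mathbb{Z}/p\mathbb{Z}$ and $U_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:varieties}]
Finitely generated nilpotent groups are residually finite, so the variety contains a finite nonabelian $p$-group. Passing to a quotient, we find in it a finite $p$-group $D$ with $|D'|=p$. Let
\[
E=(D\times D)/\{(z,z^{-1}):z\in D'\}.
\]
Then $|E'|=p$ and $E/Z(E)\cong(D/Z(D))^2$, whence $d(E/Z(E))\geq4$.

Let $G$ be a subgroup of $E$ of least order for which some homomorphism $\phi\colon E\to G$ does not kill $E'$. By minimality, $\phi$ is onto and every nonsurjective endomorphism of $G$ kills $G'=\phi(E')$. So $G$ is quasicritical of class two. As $\phi$ is injective on $E'$, we have $G/Z(G)\cong E/Z(E)$. Hence $\QQ(G)$ fails condition (iii) of Theorem \ref{Thm:dichotomy} with $c=2$.
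\end{proof}

We turn to Theorem \ref{Thm:core}. Fix $G$ as in its statement, with $A,V,R,q$ as in Section \ref{Sec:critical} and $\rho=\rho(G)$. Since $V$ is isomorphic to a subgroup of $A$, we have $|\Hom(A,V)|\leq|R|$. Fix also a finite $p$-group $H$ containing $G$, of order $p^\ell$ say. The choice $H=G$ suffices here, but Section \ref{Sec:bases} needs a larger group. Define
\[
s_0=0,\qquad s_{t+1}=s_t+w(|H|\,|G|^{s_t}),\qquad s=s_\ell,\qquad \nu=\nu\big(s,\tfrac{1}{2|R|}\big).
\]
For every sufficiently large $n$, Proposition \ref{Prop:random} provides a family $(g_i)_{i\in I_n}$ that satisfies (P1)--(P4) for the finitely many parameter values just used. We fix one. From now on, all indices $n$ and $m$ are assumed to be sufficiently large in terms of $G$ and $H$, and so in terms of $s$, $\nu$, and $|R|$.

Consider the group
\[
P=P_n=\{(a,(x_i)_{i\in I})\in A^n\times G^I:\ \bar x_i=g_ia\text{ for all }i\in I\}.
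\]
It lies in $\QQ(G)$ by Lemma \ref{Lem:basic}(i). The projections $\pi\colon P\to A^n$ and $\pi_i\colon P\to G$ are onto, the latter by (P1), and $\ker\pi=(G')^I$. For $X\subseteq I$, let $G'_X$ and $\rho_X$ consist of the elements of $(G')^I$ and $\rho^I$, respectively, that are trivial outside $X$. These are normal subgroups of $P$. For $X=\{i\}$ we write $G'_i$ and $\rho_i$. The \emph{support} of a homomorphism $\phi\colon P\to H$ is
\[
J(\phi)=\{i\in I:\phi\text{ does not kill }G'_i\}.
\]

\begin{Lemma}\label{Lem:support}
$|J(\phi)|\leq s$ for every homomorphism $\phi\colon P\to H$.
\end{Lemma}

\begin{proof}
Let $H=H_0>H_1>\dots>H_\ell=1$ be a central series with factors of order $p$, and let $J_t=\{i:\phi(G'_i)\not\leq H_t\}$. We show by induction that $|J_t|\leq s_t$. Clearly $J_0=\emptyset$. Assume the bound for $t$ and put
\[
U=\{x\in P:\phi(x)\in H_t\text{ and }\pi_i(x)=1\text{ for all }i\in J_t\}.
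\]
This subgroup has index at most $|H|\,|G|^{s_t}$ and contains $G'_i$ for all $i\notin J_t$. Let $\chi\colon U\to H_t/H_{t+1}\cong\Fp$ be induced by $\phi$. For $i\notin J_t$, let $\chi_i\colon G'\to\Fp$ be its restriction to $G'_i$.

The series is central and $\pi_i$ is onto, so $\chi_i$ is invariant under conjugation by $G$. Hence $\omega_i(\bar x,\bar y)=\chi_i([x,y])$ defines a biadditive map on $A$. It is nonzero exactly when $i\in J_{t+1}$. For $x,y\in U$ we have $[x,y]\in G'_{I\smallsetminus J_t}$, and therefore
\[
0=\chi([x,y])=\sum_{i\notin J_t}\omega_i(g_i\pi(x),g_i\pi(y)).
\]
Applying (P3) to $\pi(U)$, we obtain $|J_{t+1}\smallsetminus J_t|\leq w(|H|\,|G|^{s_t})$.
\end{proof}

Let $\phi\colon P\to H$ be a homomorphism and $i\in I$. A homomorphism $\sigma\colon A\to A^n$ is a \emph{section for $\phi$ at $i$} if $g_i\sigma=1$ and $g_j\sigma=0$ for all $j\in J(\phi)\smallsetminus\{i\}$. Sections exist by Lemma \ref{Lem:support} and (P1). Given one, and given $y\in G$, choose $x\in P$ with
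\[
\pi(x)=\sigma\bar y,\qquad \pi_i(x)=y,\qquad \pi_j(x)=1\ \text{ for }j\in J(\phi)\smallsetminus\{i\},
\]
and set $\phi^{i,\sigma}(y)=\phi(x)$. Two choices of $x$ differ by an element of $G'_{I\smallsetminus J(\phi)}\leq\ker\phi$. So $\phi^{i,\sigma}\colon G\to H$ is a well-defined homomorphism. Identifying $G'$ with $G'_i$, we have
\begin{equation}\label{Eq:restriction}
\phi^{i,\sigma}{\upharpoonright}_{G'}=\phi{\upharpoonright}_{G'_i}.
\end{equation}

If $\phi$ has abelian image, \eqref{Eq:restriction} shows that $\phi$ kills every $G'_i$. The exponent of $P$ divides that of $G$, so $P/P'$ is a product of cyclic groups that embed into $G$. It follows that $P'=\ker\pi$. Thus every homomorphism $\phi\colon P\to G$ induces a map $\bar\phi\colon A^n\to A$, and the endomorphism $\phi^{i,\sigma}$ of $G$ induces $\bar\phi\sigma\in R$.

\begin{Lemma}\label{Lem:local}
Let $\phi\colon P\to G$ be a homomorphism.
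\begin{enumerate}[\normalfont(i)]
\item If $q\bar\phi$ is onto, then it has weight at most $s$.
\item If $\phi$ does not kill $\rho_i$, then $\phi$ is onto and injective on $G'_i$. Moreover, $J(\phi)=\{i\}$ and $q\bar\phi=q\bar\alpha g_i$ for an automorphism $\alpha$ of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $J=J(\phi)$, and let $(\sigma_j)_{j\in J}$ be a right inverse of $g_J$. The map
\[
P\to G^J\times\ker g_J,\qquad x\mapsto\Big((\pi_j(x))_{j\in J},\ \pi(x)-\sum_{j\in J}\sigma_jg_j\pi(x)\Big),
\]
is a surjective homomorphism with kernel $G'_{I\smallsetminus J}$. So $\phi$ factors through this direct product. Let $\alpha_j\colon G\to G$ be the resulting map on the $j$-th factor.

(i): Here $\phi(P)Z(G)=G$. The image of the factor $\ker g_J$ is central in $\phi(P)$, hence in $G$. Therefore $q\bar\phi=\sum_{j\in J}q\bar\alpha_jg_j$.

(ii): Here $i\in J$ and $\alpha_i$ does not kill $\rho$, so $\alpha_i$ is an automorphism. The images of all other factors commute with $\alpha_i(G)=G$, so they are central. All the assertions follow, with $\alpha=\alpha_i$.
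\end{proof}

The failure of the lifting property is used only in the next result.

\begin{Proposition}\label{Prop:rigid}
Suppose that $m=n$, or $m\geq|R|^{3n}$, or $n\geq|R|^{3m}$. Let $Y\subseteq I_m$ be ample or empty, and let
\[
f\colon P_n\to P_m/\rho_{I_m\smallsetminus Y}
\]
be a homomorphism that does not kill $\rho_{I_n}$. Then $m=n$ and $\ker f\cap\rho_{I_n}=\rho_{I_n\smallsetminus Y}$.
\end{Proposition}

\begin{proof}
We write $(g_i)$ for the family defining $P_n$ and $(h_j)$ for the one defining $P_m$. The codomain of $f$ embeds naturally into
\[
A^m\times G^Y\times(G/\rho)^{I_m\smallsetminus Y}.
\]
Both $A$ and $G/\rho$ embed into products of proper subgroups of $G$. By Lemma \ref{Lem:local}(ii), the components of $f$ in the first and the third factor therefore kill $\rho_{I_n}$. Let $\phi_j\colon P_n\to G$, for $j\in Y$, be the remaining components. By assumption, some $\phi_{j_0}$ does not kill some $\rho_{i_0}$. In particular, $Y$ is ample. By \eqref{Eq:restriction},
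\begin{equation}\label{Eq:alive}
\phi_{j_0}^{i_0,\sigma}\text{ is an automorphism for every section }\sigma\text{ for }\phi_{j_0}\text{ at }i_0.
\end{equation}

As $P_n'=\ker\pi$, the first component of $f$ is $\Psi\pi$ for a homomorphism $\Psi\colon A^n\to A^m$. Then $\bar\phi_j=h_j\Psi$ for all $j\in Y$. If $\sigma$ is as in \eqref{Eq:alive}, then $h_{j_0}\Psi\sigma$ is invertible, so the additive map $h\mapsto h\Psi\sigma$ from $R^m$ to $R$ is onto. By (P2), for every such $\sigma$ and every $\epsilon\in R$,
\begin{equation}\label{Eq:spread}
\bar\phi_j\sigma=\epsilon\quad\text{for at least }\frac{k_m}{2|R|}\text{ indices }j\in Y.
\end{equation}
Define an additive map $T\colon R^m\to\Hom(A^n,V)$ by $T(h)=qh\Psi$. Thus $T(h_j)=q\bar\phi_j$ for $j\in Y$.

\begin{Claim}\label{Claim:many}
The map $T$ takes more than $m^{1/3}$ values.
\end{Claim}

\begin{proof}[Proof of the claim]
Suppose not, and let $\epsilon\in R$. By (P2), applied to $\ker T$, there is $j\in Y$ with $T(h_j)=T(\epsilon h_{j_0})$. This means that $q\bar\phi_j=q\epsilon\bar\phi_{j_0}$. By (P1), some $\sigma$ is a section at $i_0$ for both $\phi_j$ and $\phi_{j_0}$. Put $\alpha=\phi_{j_0}^{i_0,\sigma}$ and $\beta=\phi_j^{i_0,\sigma}$. Then $q\bar\beta=q\epsilon\bar\alpha$, and $\alpha$ is an automorphism by \eqref{Eq:alive}. So $\psi=\beta\alpha^{-1}$ satisfies $q\bar\psi=q\epsilon$. As $\epsilon$ was arbitrary, $G$ has the lifting property, a contradiction.
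\end{proof}

\begin{Claim}
We have $m=n$.
\end{Claim}

\begin{proof}[Proof of the claim]
If $m\geq|R|^{3n}$, then $|\Hom(A^n,V)|\leq m^{1/3}$, contrary to Claim \ref{Claim:many}. If $n\geq|R|^{3m}$, then $sk_m+1\leq\sqrt n$. In this case (P1) yields a single $\sigma$ that is a section at $i_0$ for all $\phi_j$ with $j\in Y$. By \eqref{Eq:spread}, every element of $R$ is induced by one of the endomorphisms $\phi_j^{i_0,\sigma}$. Again $G$ would have the lifting property.
\end{proof}

So $h_j=g_j$ for all $j$. By \eqref{Eq:spread} with $\epsilon=1$, the map $T(g_j)=q\bar\phi_j$ is onto for at least $k/(2|R|)$ indices $j$. For these $j$ it has weight at most $s$, by Lemma \ref{Lem:local}(i). Hence (P4) gives $\theta\in\Hom(A,V)$ and an additive map $T'$ with at most $\nu$ values such that
\[
T(g)=\theta g+T'(g)\quad\text{for all }g\in R^n.
\]
As $\nu\leq n^{1/3}$, Claim \ref{Claim:many} shows that $\theta\neq0$.

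\begin{Claim}
We have $\theta=\lambda q$ for some nonzero $\lambda\in\Fp$.
\end{Claim}

\begin{proof}[Proof of the claim]
Let $\mathrm{pr}_1,\dots,\mathrm{pr}_n\in R^n$ be the coordinate projections. Since $n>\nu^{|R|}$, the functions $\epsilon\mapsto T'(\epsilon\,\mathrm{pr}_l)$ and $\epsilon\mapsto T'(\epsilon\,\mathrm{pr}_{l'})$ on $R$ coincide for some $l\neq l'$. For $g=\mathrm{pr}_l-\mathrm{pr}_{l'}$ we get $q\epsilon g\Psi=\theta\epsilon g$ for all $\epsilon\in R$. Composing with the $l$-th coordinate embedding $\iota_l$ yields
\[
\theta\epsilon=q\epsilon\,(g\Psi\iota_l)\quad\text{for all }\epsilon\in R.
\]
Let $a\in A$. As $A$ has a cyclic direct summand whose order is the exponent of $A$, some $\epsilon\in R$ has image $\langle a\rangle$. The display then shows that $\theta a$ is a multiple of $qa$. So $\theta=\theta_0q$ for a linear map $\theta_0$ of $V$ that leaves every line invariant. Such a map is a scalar.
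\end{proof}

\begin{Claim}
We have $T'=0$.
\end{Claim}

\begin{proof}[Proof of the claim]
Let $v$ be a value of $T'$. By (P2) there is a set $D\subseteq Y$ of $(s+1)|R|+1$ indices $j$ with $T'(g_j)=v$. Let $J=D\cup\bigcup_{j\in D}J(\phi_j)$, and use (P1) to choose a right inverse $(\sigma_i)_{i\in J}$ of $g_J$. The maps $v\sigma_j$ lie in $\Hom(A,V)$, so they coincide for some $s+2$ indices $j\in D$. Among these indices choose $j$, and then $j'\notin J(\phi_j)\cup\{j\}$.

The map $\sigma=\sigma_j-\sigma_{j'}$ is a section for $\phi_j$ at $j$, and $v\sigma=0$. Hence
\[
q\bar\phi_j\sigma=(\lambda qg_j+v)\sigma=\lambda q.
\]
By Lemma \ref{Lem:basic}(ii), $\phi_j^{j,\sigma}$ is an automorphism, so $\phi_j$ does not kill $\rho_j$. Lemma \ref{Lem:local}(ii) gives $\lambda qg_j+v=q\bar\alpha g_j$ for an automorphism $\alpha$. Composing with $\sigma$ shows that $q\bar\alpha=\lambda q$. Therefore $v=0$.
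\end{proof}

Now let $j\in Y$ be arbitrary, and let $\sigma$ be a section for $\phi_j$ at $j$. Then $q\bar\phi_j\sigma=\lambda qg_j\sigma=\lambda q$. As before, $\phi_j$ does not kill $\rho_j$. By Lemma \ref{Lem:local}(ii), $\phi_j$ is injective on $\rho_j$ and kills $\rho_i$ for all $i\neq j$. The other components of $f$ kill $\rho_{I_n}$, so $\ker f\cap\rho_{I_n}=\rho_{I_n\smallsetminus Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:core}]
Let $\Omega=\{n_1,n_2,\dots\}$, where $n_1$ is sufficiently large and $n_{t+1}\geq|R|^{3n_t}$. For $n\in\Omega$ and $X\subseteq[n]$ put
\[
X^+=\begin{cases}X\cup(I_n\smallsetminus[n])&\text{if }X\neq\emptyset,\\ \emptyset&\text{if }X=\emptyset,\end{cases}
\qquad\qquad N_{n,X}=\rho_{I_n\smallsetminus X^+}.
\]
We check the hypotheses of Proposition \ref{Prop:criterion} for $\K=\QQ(G)$. Each $P_n/N_{n,X}$ embeds into a product of copies of $A$, $G$, and $G/\rho$, so (i) holds. The map $X\mapsto X^+$ is injective and preserves unions, and $\rho\neq1$. So the subgroups $N_{n,X}$ are distinct and satisfy (ii). Finally, every $X^+$ is ample or empty, so (iii) follows from Proposition \ref{Prop:rigid}.
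\end{proof}

\section{Independent bases of finite nilpotent groups}\label{Sec:bases}

A \emph{basis of quasi-identities} of a group $F$ is a set of quasi-identities that defines $\QQ(F)$ within the class of all groups. It is \emph{independent} if none of its proper subsets is a basis. Finite bases are accounted for by the following theorem.

\begin{Theorem}[Ol'shanskii \cite{Ols74}]\label{Thm:Olshanskii}
A finite group has a finite basis of quasi-identities if and only if all its Sylow subgroups are abelian.
\end{Theorem}

For nilpotent groups, allowing infinite independent bases adds nothing. This extends the examples of Budkin \cite{Bud20,Bud23} to all finite nonabelian nilpotent groups.

\begin{Theorem}\label{Thm:bases}
A finite nilpotent group has an independent basis of quasi-identities if and only if it is abelian.
\end{Theorem}

The proof follows Gorbunov's method of extracting covers from an independent basis \cite{Gor77}. The groups $P_n$ serve to rule these covers out.

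\begin{proof}
A finite abelian group has a finite basis, and a finite basis contains an independent one.

Let $F$ be a finite nonabelian nilpotent group of class $c$ and exponent $e$, and let $\K=\QQ(F)$. Let $\mathsf{N}$ be the variety of all groups of class at most $c$ and exponent dividing $e$. It is locally finite and defined by two identities. By Proposition \ref{Prop:bounded}, there is $b$ such that every quasicritical member of $\mathsf{N}$ of order greater than $b$ is nonabelian and lacks the lifting property.

Suppose that $\Sigma$ is an independent basis of $F$. It is infinite by Theorem \ref{Thm:Olshanskii}. By compactness, some finite $\Sigma_0\subseteq\Sigma$ implies the two identities of $\mathsf{N}$. Enlarging $\Sigma_0$, we may assume that it fails in each of the finitely many groups of order at most $b$ outside $\K$. Pick $\xi\in\Sigma\smallsetminus\Sigma_0$, and let $\M$ be the quasivariety defined by $\Sigma\smallsetminus\{\xi\}$. Then $\K\subsetneq\M\subseteq\mathsf{N}$.

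Let $\mathsf{C}$ be the class of finite groups in $\M\smallsetminus\K$ all of whose proper subgroups lie in $\K$. It is nonempty, because $\M$ is locally finite. Every member of $\mathsf{C}$ is generated by a tuple that refutes $\xi$, so $\mathsf{C}$ is finite up to isomorphism. Choose $G\in\mathsf{C}$ with $\QQ(G)$ minimal under inclusion. Then $G$ is quasicritical and $|G|>b$. So $G$ is a nonabelian $p$-group without the lifting property.

Let $H$ be the direct product of $G$ and the Sylow $p$-subgroup of $F$. Let $P=P_n$ be one of the groups constructed from $G$ and $H$ in Section \ref{Sec:lattices}. Then $P\in\QQ(G)\subseteq\M$.

\begin{Claim}\label{Claim:between}
The group $P$ does not belong to $\K$, and $G$ does not embed into $P$.
\end{Claim}

\begin{proof}[Proof of the claim]
As $G\notin\K$, some $z\neq1$ in $G$ is killed by all homomorphisms $G\to F$. By Lemma \ref{Lem:basic}(i) we have $G/G'\in\K$, so $z\in G'$. Fix $i\in I$. Any homomorphism $\phi\colon P\to F$ takes values in the Sylow $p$-subgroup of $F$, which is a subgroup of $H$. So there is a section $\sigma$ for $\phi$ at $i$, and $\phi^{i,\sigma}\colon G\to F$ kills $z$. By \eqref{Eq:restriction}, $\phi$ kills the copy of $z$ in $G'_i$. Hence $P\notin\K$.

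If $\eta\colon G\to P$ were an embedding, the endomorphism $f=\eta\pi_i$ of $P$ would satisfy $\ker f\cap\rho_I=\rho_{I\smallsetminus\{i\}}$. This subgroup is neither trivial nor equal to $\rho_I$, contrary to Proposition \ref{Prop:rigid} with $m=n$ and $Y=I$.
\end{proof}

By the claim, $P$ has a subgroup $G_1\in\mathsf{C}$. Since $G_1\in\QQ(G)$, the minimality of $\QQ(G)$ gives $\QQ(G_1)=\QQ(G)$. So there are homomorphisms $G\to G_1\to G$ whose composite does not kill $\rho(G)$. The composite is then an automorphism, and $G$ embeds into $G_1\leq P$. This contradicts Claim \ref{Claim:between}.
\end{proof}

We do not know whether the quasivariety generated by an arbitrary finite group must either have finitely many subquasivarieties or be $\mathcal{Q}$-universal. Nor do we know whether some finite group has an infinite independent basis of quasi-identities.

\end{document}
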